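\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Uniqueness of the blow up profile and the sharp threshold for global blow up in a quasilinear equation with weighted linear reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u,\qquad x\in\real^N,
$$
for all $m>1$, $\sigma>0$ and $N\geq1$. We prove that it has exactly one compactly supported radial self-similar blow up profile, and that the behavior of this profile at the origin changes exactly at $\sigma_*=\sqrt{2(mN-N+2)}$. This proves two conjectures of Iagar and S\'anchez. We then show that every nontrivial, nonnegative, compactly supported radial solution converges to this profile in self-similar variables. Its blow up is \emph{global} if $\sigma\leq\sigma_*$ and takes place \emph{only at space infinity} if $\sigma>\sigma_*$. Finally, we disprove the uniqueness conjecture for the reaction $|x|^\sigma u^p$, $1<p<m$: in dimension one there can be arbitrarily many profiles.
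\end{abstract}

\section{Introduction}

This paper describes the finite time blow up of nonnegative solutions to
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u,\qquad (x,t)\in\real^N\times(0,T),
\end{equation}
where $m>1$, $\sigma>0$ and $N\geq1$. The reaction is linear, so blow up is caused by the expansion of the support into regions where the weight is large. The natural candidates to describe it are the self-similar solutions
$$
u(x,t)=(T-t)^{-\alpha}f(\xi),\quad \xi=|x|(T-t)^{\beta},\qquad \alpha=\frac{\sigma+2}{\sigma(m-1)},\quad\beta=\frac1\sigma,
$$
whose profiles solve
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'-\alpha f+\beta\xi f'+\xi^{\sigma}f=0.
\end{equation}
We use the terminology of \cite{IS19}, extending profiles by zero beyond their interface.

\begin{definition}\label{def1}
A \textbf{good profile with interface} is a compactly supported function $f\geq0$, $f\not\equiv0$, such that $f^m\in C^1([0,\infty))$, $(f^m)'(0)=0$, and the profile equation holds at every $\xi>0$ where $f(\xi)>0$.
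\end{definition}

\noindent\textbf{Precedents.} For $N=1$, Iagar and S\'anchez \cite{IS19} proved that such a profile exists for every $\sigma>0$. They showed that $f(0)>0$ if $\sigma$ is small, and that some profile behaves like $C\xi^{(\sigma+2)/(m-1)}$ at the origin if $\sigma$ is large. For $\sigma=\sqrt{2(m+1)}$ they found an explicit profile, which behaves like $C\xi^{2/(m-1)}$. They conjectured that the profile is always unique and that the last behavior occurs for no other $\sigma$.

The reaction $|x|^\sigma u^p$ with $1<p<m$ was treated in \cite{IS21}. Uniqueness was conjectured in that range as well (see the introduction of \cite{IS20}), although it fails for $p=m$ \cite{IS20}. Iagar, Latorre and S\'anchez \cite{ILS} extended existence to all dimensions for $1\leq p<m$. They classified the profiles for $\sigma<\sigma_0$ and $\sigma>\sigma_1$, with unspecified $\sigma_0,\sigma_1$, and conjectured that there is a single threshold. For general radial solutions and $1<p<m$, Ferreira, Iagar and S\'anchez \cite{FIS} recently obtained the blow up rates and a conditional result on blow up sets. They left open both the determination of the blow up set and the convergence to a profile.

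\medskip

\noindent\textbf{Main results.} We answer all these questions for Eq. \eqref{eq1}. Set
$$
\sigma_*=\sqrt{2(mN-N+2)},\qquad B=\frac{m-1}{(\sigma_*+2)(m\sigma_*+mN-N+2)}.
$$

\begin{theorem}[Uniqueness and classification]\label{th.uniq}
For any $m>1$, $\sigma>0$ and $N\geq1$, Eq. \eqref{ODE} has exactly one good profile with interface $f$. Its support is an interval $[0,\eta]$, and it has exactly one critical point in $(0,\eta)$. Moreover:
\begin{enumerate}
\item[(a)] if $\sigma<\sigma_*$, then $f(0)>0$;
\item[(b)] if $\sigma=\sigma_*$, then $\frac{m}{m-1}f^{m-1}(\xi)=\left(\sigma_*^{-2}\xi^2-B\xi^{\sigma_*+2}\right)_+$;
\item[(c)] if $\sigma>\sigma_*$, then $f(\xi)\sim C\xi^{(\sigma+2)/(m-1)}$ as $\xi\to0$, for some $C>0$.
\end{enumerate}
\end{theorem}

Existence is due to \cite{IS19,ILS}, and it also follows from Section \ref{sec.conv}. The function in (b) is the $N$-dimensional form of the explicit profile of \cite{IS19}, and we claim no novelty for the formula.

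The profile attracts all radial solutions. Let $\rho(t)=\sup\{|x|:u(x,t)>0\}$. The \emph{blow up set} consists of the points of $\real^N$ in no neighborhood of which $u$ stays bounded as $t\to T$.

\begin{theorem}[Blow up behavior of general solutions]\label{th.conv}
Let $u_0\geq0$, $u_0\not\equiv0$, be continuous, radial and compactly supported. Then the solution to \eqref{eq1} with $u(0)=u_0$ blows up at a time $T<\infty$ and, as $t\to T$,
$$
\sup_{x\in\real^N}\left|(T-t)^{\alpha}u(x,t)-f(|x|(T-t)^{\beta})\right|\to0,\qquad (T-t)^\beta\rho(t)\to\eta.
$$
If $\sigma\leq\sigma_*$, the blow up set is $\real^N$. If $\sigma>\sigma_*$, it is empty, and in fact $u(x,t)\leq C(1+|x|)^{(\sigma+2)/(m-1)}$ on $\real^N\times[0,T)$.
\end{theorem}

Our last result shows that uniqueness does not extend to the whole range $1\le p<m$. In dimension one, the profiles for the reaction $|x|^\sigma u^p$ solve
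\begin{equation}\label{ODEp}
(f^m)''-\alpha_pf+\beta_p\xi f'+\xi^{\sigma}f^p=0,\qquad (\alpha_p,\beta_p)=\frac{(\sigma+2,\ m-p)}{\sigma(m-1)+2(p-1)}.
\end{equation}

\begin{theorem}[Non-uniqueness for $p$ close to $m$]\label{th.mult}
Let $m>1$ and $k\in\mathbb{N}$. For every sufficiently small $\sigma>0$ there exists $p_0\in(1,m)$ such that, for $p\in(p_0,m)$, Eq. \eqref{ODEp} has at least $k$ good profiles with interface.
\end{theorem}

\noindent\textbf{Organization of the paper.} Section \ref{sec.local} introduces the phase space and the identities used later. In Section \ref{sec.class} we classify the profiles by means of a quantity that solves a linear equation with a source proportional to $\sigma_*^2-\sigma^2$. No monotonicity with respect to $\sigma$ is needed. Uniqueness is proved in Section \ref{sec.uniq}, by comparing two profiles separately on their decreasing and increasing parts. Sections \ref{sec.conv} and \ref{sec.sets} prove Theorem \ref{th.conv}, and Section \ref{sec.mult} proves Theorem \ref{th.mult}. We close with some open problems.

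\section{The phase space. Shape of the profiles}\label{sec.local}

Throughout the paper,
$$
n=m-1,\quad \gamma=\alpha+N\beta,\quad K_*=\frac{\alpha}{\beta}=\frac{\sigma+2}{n},\quad c_\sigma=2\beta(N+K_*)-K_*=\frac{\sigma_*^2-\sigma^2}{n\sigma}.
$$
In terms of the pressure $\phi=\frac mnf^n$, Eq. \eqref{ODE} reads $\cA[\phi]=\cB[\phi]$, where
$$
\cA[\phi]=n\phi\Delta\phi+|\nabla\phi|^2+n|x|^\sigma\phi,\qquad \cB[\phi]=\beta\left[(\sigma+2)\phi-x\cdot\nabla\phi\right].
$$
In terms of $F=f^m$ and the flux $J=\xi^{N-1}F'+\beta\xi^Nf$, it reads
\begin{equation}\label{FJ}
F'=\xi^{1-N}J-\beta\xi F^{1/m},\qquad J'=\xi^{N-1}(\gamma-\xi^\sigma)F^{1/m}.
\end{equation}
Up to constant factors, the first three of the following variables are those of \cite{IS19}:
$$
X=\frac{n\phi}{\xi^2},\quad Y=\frac{\phi'}{\xi},\quad Z=\xi^\sigma,\qquad U=Y+\beta=\frac{J}{\xi^Nf},\quad K=\frac UX,\quad h=\frac YX=\frac{\xi f'}{f}.
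$$
A dot denotes the derivative with respect to $s=\ln\xi$. We have
\begin{equation}\label{syst}
\dot X=nY-2X,\qquad \dot Y=\alpha-Z-(N+K)Y,\qquad \dot Z=\sigma Z,
\end{equation}
and consequently
\begin{equation}\label{eq.h}
\dot h=-mh^2-(N-2)h+\frac{\beta(K_*-h)-Z}{X}.
\end{equation}
We also set
$$
M=-KY=-hU,\qquad S=\sigma Y-\dot Y,\qquad W=U-K_*X=X(K-K_*),\qquad P=X\dot K.
$$
The first equation in \eqref{syst} gives
\begin{equation}\label{alg}
\dot W+2W=2\beta-S,\qquad P=\dot Y+nM+2U=2\beta-S-nhW.
\end{equation}
Differentiating the second equation in \eqref{syst} and eliminating $Z$, we find
\begin{equation}\label{eq.S}
\dot S=K_*-(N+K)S+hP.
\end{equation}
Inserting \eqref{alg} in \eqref{eq.S}, we see that $\omega=\xi^2W$, for which $\dot\omega=\xi^2(2\beta-S)$, solves
\begin{equation}\label{eq.omega}
\ddot\omega+(N-2+K+h)\dot\omega-\left(\frac{2\beta}{X}+nh^2\right)\omega=c_\sigma\xi^2.
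\end{equation}
Since $W=\beta-X(K_*-h)$, the same substitution can be written as
\begin{equation}\label{eq.S2}
\dot S+(N+K+h)S=(K_*-h)(1-nM).
\end{equation}
Finally, we differentiate $P=2\beta-S-nY(K-K_*)$ and use $n\alpha-2\beta=1$ to obtain
\begin{equation}\label{eq.P}
\dot P=-(N+K+mh)P+\Phi,\qquad \Phi:=(K-K_*)(nZ-1)+c_\sigma.
\end{equation}

We shall often use the following elementary fact. Consider a linear system of two equations that is \emph{cooperative}, meaning that its off-diagonal coefficients are positive, and that has nonnegative sources. If both components are nonnegative at $s_1$, they remain so. If, in addition, one component or one source is positive at $s_1$, then both components are positive for $s>s_1$.

\begin{lemma}[Shape of the profiles]\label{lem.shape}
Let $f$ be a good profile with interface. Then $\{\xi>0:f(\xi)>0\}=(0,\eta)$ with $\eta^\sigma>\gamma$, and the following hold on this interval.
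\begin{enumerate}
\item[(a)] $U>0$ and $h<K_*$.
\item[(b)] $Y$ has exactly one zero $s_0$, and $Z(s_0)>\alpha$, $\dot Y(s_0)<0$. On $(-\infty,s_0)$ we have $0<Y\leq\alpha/N$, and $h$, $S$, $P$ are bounded there.
\item[(c)] As $\xi\to\eta$,
$$
U\to0,\quad K\to K_0:=\frac{\eta^\sigma-\gamma}{m\beta},\quad M\to\beta K_0,\quad \dot Y\to-n\beta K_0,\quad P\to0,\quad h\to-\infty.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\xi_1,\eta)$ be a component of the positivity set. The flux $J$ vanishes at both ends, so \eqref{FJ} gives $\xi_1^\sigma<\gamma<\eta^\sigma$ and $J>0$ in between. In particular there is only one component, and $U>0$. Suppose that $\xi_1>0$. There are points $\xi\downarrow\xi_1$ with $f(\xi)=\max_{[\xi_1,\xi]}f$. At these points $f'\geq0$, whence $\beta\xi^Nf(\xi)\leq J(\xi)\leq C(\xi-\xi_1)f(\xi)$, which is impossible. Thus $\xi_1=0$.

Where $h\geq K_*$, \eqref{eq.h} and $mK_*>2$ give $\dot h\leq-mh^2/2$. If this happened at some point, $h$ would blow up backward at a finite value of $s$. This proves (a).

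If $Y\leq0$ at a point where $Z<\alpha$, then $Y<0$ and $\dot Y\geq\alpha-Z$ at all earlier points, contradicting $Y>-\beta$. Hence $Y>0$ for $Z<\alpha$. A zero with $Z=\alpha$ would have $\dot Y=0>\ddot Y$, and is therefore excluded. Every zero thus has $\dot Y=\alpha-Z<0$, so there is exactly one. While $f$ increases we have $J\leq\gamma\xi^Nf/N$, that is, $Y\leq\alpha/N$. The remaining bounds in (b) follow from $0<h<K_*$ and $M=-hU$.

Since $f$ decreases near $\eta$, we have $|J|\leq C(\eta-\xi)f$ there, so $U\to0$. L'H\^opital's rule applied to $K=J/(m\xi^{N-2}F)$, with $F'=\xi Yf$, gives $K\to K_0$. The other limits follow from \eqref{syst} and \eqref{alg}.
\end{proof}

\section{The critical exponent. Classification of the profiles}\label{sec.class}

In this section $f$ is any good profile with interface.

\begin{lemma}\label{lem.sign}
On $(0,\eta)$ we have $K<K_*$ if $\sigma<\sigma_*$, $K\equiv K_*$ if $\sigma=\sigma_*$, and $K>K_*$ if $\sigma>\sigma_*$.
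\end{lemma}

\begin{proof}
The function $\omega=\xi^2U-(\sigma+2)\phi$ tends to $0$ at $\eta$ and to $-(\sigma+2)\phi(0)\leq0$ at the origin. If $c_\sigma\geq0$, \eqref{eq.omega} excludes a positive maximum, so $\omega\leq0$.

If $c_\sigma\leq0$, \eqref{eq.omega} excludes a negative interior minimum. Suppose that $f(0)>0$. Then $U\to\gamma/N$, $Y\to\alpha/N$, $K\to0$ and $\dot Y\to0$ as $\xi\to0$. Therefore
$$
\xi^{-2}\dot\omega=2\beta-S\to\frac{c_\sigma-2\beta K_*}{N}<0,
$$
and $\omega$ has a negative interior minimum, a contradiction. Hence $f(0)=0$ and $\omega\geq0$.

If $c_\sigma\neq0$ the inequalities are strict, since an interior zero of $\omega$ would be an extremum at which $\ddot\omega=c_\sigma\xi^2$ has the wrong sign.
\end{proof}

\begin{lemma}\label{lem.mon}
On $(0,\eta)$, $\dot K$ has the same sign as $\sigma_*-\sigma$.
\end{lemma}

\begin{proof}
We may assume that $\varsigma:=\operatorname{sign}c_\sigma\neq0$. Where $nZ\leq1$ we have $h>0$ and, by Lemma \ref{lem.sign}, $\varsigma\Phi\geq|c_\sigma|$. If $\varsigma P\leq0$ at such a point, \eqref{eq.P} gives $\varsigma\dot P\geq|c_\sigma|$ at all earlier points, contradicting the boundedness of $P$. Thus $\varsigma P>0$ for $nZ\leq1$.

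Suppose that $P$ has a first zero $s_1$. Then $nZ(s_1)>1$ and $\varsigma\Phi(s_1)\leq0$. Since
$$
\dot\Phi=\frac{nZ-1}{X}P+n\sigma Z(K-K_*),
$$
the pair $(-\varsigma P,-\varsigma\Phi)$ solves a cooperative system for $s\geq s_1$, with a positive source in the second equation. Both components are then positive for $s>s_1$. Near the interface $N+K+mh<0$, so $-\varsigma P$ is positive and increasing there. This contradicts $P\to0$.
\end{proof}

\begin{proposition}\label{prop.class}
Every good profile with interface satisfies (a), (b) and (c) of Theorem \ref{th.uniq}. In case (c), moreover, $\dot X/X\to\sigma$ as $s\to-\infty$.
\end{proposition}

\begin{proof}
If $\sigma=\sigma_*$, the identity $W\equiv0$ reads $\xi\phi'+\beta\xi^2=(\sigma+2)\phi$. Hence $\phi=\sigma^{-2}\xi^2-C\xi^{\sigma+2}$, and \eqref{syst} forces $C(\sigma+2)(\sigma+N+K_*)=1$, that is, $C=B$.

Let $\sigma\neq\sigma_*$. By Lemma \ref{lem.mon}, $K$ has a limit in $[0,\infty]$ as $s\to-\infty$. If this limit were finite and positive, $X=U/K$ would be bounded and $P=X\dot K$ would be integrable near $-\infty$. Integrating \eqref{eq.P}, where $\varsigma\Phi\geq|c_\sigma|$, would then contradict the boundedness of $P$.

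For $\sigma<\sigma_*$ it follows that $K\to0$ and $X\to\infty$. If $f(0)=0$, the bound $Y\leq\alpha/N$ would give $X\leq n\alpha/(2N)$. So $f(0)>0$.

For $\sigma>\sigma_*$ it follows that $K\to\infty$ and $X\to0$. Put $q=K_*-h>0$. Since $\frac{d}{ds}\ln(Z/X)=nq$, the ratio $Z/X$ is bounded near $-\infty$, and \eqref{eq.h} gives $\dot q\leq C-\beta q/X$ there. Consequently
$$
q(s)\leq\frac{2C}{\beta}\sup_{s'\leq s}X(s'),
$$
for otherwise $\dot q\leq-C$ at all earlier points and $q$ would be unbounded. Hence $q\to0$ and $\dot X/X=\sigma-nq\to\sigma$. Thus $X$, and with it $q$, is integrable near $-\infty$. It follows that $Z/X$ has a positive limit, which is (c).
\end{proof}

\section{Uniqueness of the good profile with interface}\label{sec.uniq}

We first study the decreasing part $I=(s_0,\ln\eta)$ of a good profile with interface.

\begin{lemma}\label{lem.S}
We have $S>0$ on $I$. In particular $\dot Y<\sigma Y<0$ there.
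\end{lemma}

\begin{proof}
Let $\Psi=M+S-1/n=Z+(N+\sigma)Y-\alpha-1/n$. By \eqref{eq.S2} and \eqref{syst},
\begin{align*}
\dot S&=-(N+K+h)S-n(K_*-h)(\Psi-S),\\
\dot\Psi&=\sigma\Psi-(N+\sigma)S+\sigma(\alpha+1/n).
\end{align*}
This system is cooperative for $(-S,\Psi)$. We have $S(s_0)>0$, and at a first zero of $S$ in $I$ we would have $\Psi\geq0$. From then on $S<0$, while $\Psi$ is positive and increasing. But Lemma \ref{lem.shape}(c) gives $mS-n\Psi=S-nM+1\to0$ at the interface, a contradiction.
\end{proof}

On $I$ we set
$$
R=-\dot Y>0,\quad a=\frac{\dot Y}{Y}>\sigma,\quad b=\frac RU>0,\quad g=-nh=\frac{nM}{U}>0,\quad \kappa=\frac{\dot K}{K}=g+2-b.
$$
These quantities satisfy
\begin{equation}\label{rel}
\dot M=M(a+\kappa),\quad \dot g=g(a+g+2),\quad ga=nKb,\quad KS=M(a-\sigma),\quad hP=-M\kappa.
\end{equation}
The next inequality is the main step towards uniqueness.

\begin{lemma}\label{lem.E}
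On $I$ we have $E:=a-\sigma+g+\kappa=a-b+2g+2-\sigma>0$.
\end{lemma}

\begin{proof}
For $\sigma\leq\sigma_*$ this follows from $\kappa\geq0$. Let $\sigma>\sigma_*$, so that $P<0$ and $nK>\sigma$. We have $E\to+\infty$ at $s_0$, and $UE\to n\beta K_0>0$ at the interface. Suppose that $E$ has a first zero $s_1$.

\step{Step 1. We have $\dot S(s_1)>0$.} On $(-\infty,s_0]$, \eqref{eq.S} gives $\dot S\leq K_*-(N+K)S$. Since $S$ is bounded there, $NS\leq K_*$. Hence $\Omega=K_*+Mg-NS$ is nonnegative at $s_0$. By \eqref{eq.S} and \eqref{rel}, $\dot S=\Omega-ME$, and so on $(s_0,s_1)$
$$
\dot\Omega=Mg(E+\sigma+a+2)-N\Omega+NME>-N\Omega.
$$
Therefore $\dot S(s_1)=\Omega(s_1)>0$.

\step{Step 2. If $E=0$ and $\dot S\geq0$ at a point, then $\dot E<0$ there.} At such a point $b=a-\sigma+2g+2>2g+2$, so $a=nKb/g>2\sigma$. Then $b>a-\sigma>a/2$, so $g=nKb/a>\sigma/2$, and thus $b>a$. Also $\dot R=\dot S+\sigma R>0$. Using $\dot a=a\dot R/R-a^2$ and $\dot b=b\dot R/R+b^2$, we obtain
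$$
\dot E=(a-b)\frac{\dot R}{R}-a^2-b^2+2g(a+g+2)<-(a-g)^2-b^2+3g^2+4g<0.
$$

\step{Step 3. If $E\leq0$ and $\dot S=0$ at a point, then $\ddot S>0$ there.} At such a point, $P=2\beta-S-nY(K-K_*)$ gives $\dot P=nR(K-K_*)+gP$. We differentiate \eqref{eq.S} and use \eqref{rel} and $RK=aM$:
\begin{align*}
\ddot S&=-\dot KS+\dot hP+h\dot P=-M\kappa(2a-\sigma+2g+2)-gR(K-K_*)\\
&>M\left[-\kappa(2a-\sigma+2g+2)-ga\right].
\end{align*}
This is positive, because $-\kappa\geq a-\sigma+g>g$ and $2a-\sigma>a$.

\medskip

By Steps 1 and 2, the orbit enters the region $\{E<0,\ \dot S>0\}$ just after $s_1$. By Steps 2 and 3 it cannot leave this region. This contradicts $E>0$ near the interface.
\end{proof}

Let now $f_1,f_2$ be two different good profiles with interface. We index all their quantities accordingly, and denote by $s_{0,i}$ the zero of $Y_i$.

\begin{lemma}[Ordering]\label{lem.order}
We have $\eta_1\neq\eta_2$. If $\eta_1>\eta_2$, then $\phi_1>\phi_2$ on $(0,\eta_2]$ and $\lim_{\xi\to0}\phi_1/\phi_2>1$.
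\end{lemma}

\begin{proof}
\textbf{Step 1. The interfaces differ.} Suppose that $\eta_1=\eta_2=\eta$. For $\delta$ small, both profiles decrease and $U_i\leq\beta/2$ on $[\eta-\delta,\eta)$, and
$$
\phi_i(\xi)=\int_\xi^\eta r(\beta-U_i)\,dr,\qquad U_i(\xi)=\xi^{-N}\int_\xi^\eta r^{N-1}(r^\sigma-\gamma)\left(\frac{\phi_i(r)}{\phi_i(\xi)}\right)^{1/n}dr.
$$
Taking suprema over this interval, we get
$$
\sup|\ln(\phi_1/\phi_2)|\leq\frac2\beta\sup|U_1-U_2|\leq C\delta\sup|\ln(\phi_1/\phi_2)|,
$$
and the middle term is finite. So the profiles coincide near $\eta$, and hence everywhere, a contradiction. From now on $\eta_1>\eta_2$.

\step{Step 2. The decreasing parts.} By Lemma \ref{lem.S} we can take $U\in[0,\beta]$ as the independent variable on the decreasing part of each profile. Since $R=Z-\alpha+NY-M$, we find
$$
\frac{ds}{dU}=-\frac1R,\qquad R\frac{dR}{dU}=NR-\sigma Z+M(a-b+2+g).
$$
At $U=0$ we have $s_1>s_2$ and, by Lemma \ref{lem.shape}(c), $R_1>R_2$. As long as $R_1>R_2$, the difference $s_1(U)-s_2(U)$ increases. Suppose that $R_1=R_2=R$ for a first value $U\in(0,\beta)$. There the two profiles have the same $Y$, $a$ and $b$, and $M_1-M_2=Z_1-Z_2>0$. Hence
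$$
R\frac{d(R_1-R_2)}{dU}=(M_1-M_2)(a-b+2-\sigma+g_1+g_2)=(M_1-M_2)\frac{E_1+E_2}{2}>0,
$$
which is impossible at a first zero. Thus $s_1(U)>s_2(U)$ on $[0,\beta]$. In terms of $s$, this means that $s_{0,1}>s_{0,2}$ and $Y_1>Y_2$ on $[s_{0,2},\ln\eta_2)$.

\step{Step 3. The increasing parts.} For $s<s_{0,2}$, the differences $x=X_1-X_2$ and $y=Y_1-Y_2$ solve the cooperative system
$$
\dot x=-2x+ny,\qquad \dot y=\frac{Y_2U_2}{X_1X_2}\,x-\left(N+\frac{Y_1+U_2}{X_1}\right)y.
$$
They are never both nonpositive, because $y(s_{0,2})>0$. If $xy<0$ at some point, the same holds at all earlier points, where then $\frac{d}{ds}|y|\leq-N|y|$. This contradicts the boundedness of $y$. So $x,y\geq0$ and $(x,y)\neq(0,0)$ everywhere, whence $x,y>0$. Together with Step 2, this shows that $\phi_1-\phi_2$ is positive and increasing on $(0,\eta_2]$.

\step{Step 4. The origin.} The case $\sigma=\sigma_*$ is excluded by Proposition \ref{prop.class}. If $\sigma<\sigma_*$, then $f_1(0)\neq f_2(0)$, since by Gronwall's lemma the data $F(0)>0$, $J(0)=0$ determine the solution to \eqref{FJ}.

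Let $\sigma>\sigma_*$, and set $z=\ln(\phi_1/\phi_2)>0$ and $\theta=(h_1-h_2)/z$, so that $\dot z=n\theta z$. By \eqref{eq.h}, $h_2<K_*$ and $X_1>X_2$,
$$
\dot\theta\leq\frac{Z}{X_2}-\left(N-2+m(h_1+h_2)+\frac{\beta}{X_1}\right)\theta-n\theta^2.
$$
Near $-\infty$, $X_1$ is small and increasing, and $\dot\theta\leq C-\beta\theta/(2X_1)-n\theta^2$ wherever $\theta>0$. If $\theta>2CX_1/\beta$ at such a point, then $\dot\theta\leq-n\theta^2$ at all earlier points, and $\theta$ blows up backward at a finite $s$. Hence $\frac{d}{ds}\ln z\leq2nCX_1/\beta$. The right-hand side is integrable near $-\infty$, so $z(-\infty)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.uniq}]
In view of Lemma \ref{lem.shape} and Proposition \ref{prop.class}, only uniqueness remains. Suppose that there are two profiles, with $\eta_1>\eta_2$, and let $\psi_\lambda(\xi)=\lambda^{\sigma+2}\phi_2(\xi/\lambda)$. On $(0,\lambda\eta_2)$ we have
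$$
\cA[\psi_\lambda]=\lambda^\sigma\cB[\psi_\lambda],\qquad \cB[\psi_\lambda]>0,
$$
the inequality being $h_2<K_*$. Let $\lambda$ be the largest number for which $\psi_\lambda\leq\phi_1$. By Lemma \ref{lem.order}, $1<\lambda\leq\eta_1/\eta_2$.

If $\sigma>\sigma_*$, the limit of $\phi_1/\psi_\lambda$ at the origin exceeds one and does not depend on $\lambda$. Maximality therefore forces one of the following three contacts.

$\bullet$ $\lambda\eta_2=\eta_1$. The slopes of $\psi_\lambda$ and $\phi_1$ at this point are $-\lambda^\sigma\beta\eta_1$ and $-\beta\eta_1$, so $\psi_\lambda>\phi_1$ just to its left.

$\bullet$ $\psi_\lambda=\phi_1$ at a point of $(0,\lambda\eta_2)$. There $\lambda^\sigma\cB[\psi_\lambda]=\cA[\psi_\lambda]\leq\cA[\phi_1]=\cB[\phi_1]=\cB[\psi_\lambda]$.

$\bullet$ $\sigma<\sigma_*$ and $\psi_\lambda(0)=\phi_1(0)$. Both first derivatives vanish at the origin, and $\psi_\lambda''(0)=\lambda^\sigma\alpha/N>\phi_1''(0)$.

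Each case gives a contradiction.
\end{proof}

\section{Convergence to the self-similar profile}\label{sec.conv}

From now on the auxiliary letters of Sections \ref{sec.class} and \ref{sec.uniq} are free again. The pressure $v=\frac mnu^n$ solves $v_t=\cA[v]$, an equation invariant under the scaling
\begin{equation}\label{scal}
v(x,t)\mapsto\lambda^{-(\sigma+2)}v(\lambda x,t_0+\lambda^{-\sigma}t).
\end{equation}

On a ball containing the support, \eqref{eq1} is the porous medium equation with a bounded linear source. We use the following standard facts (see \cite{DB,S4,Va}).
\begin{itemize}
\item There is a unique continuous weak solution on a maximal interval $[0,T)$ that is bounded, with bounded support, on compact subintervals. The comparison principle holds in bounded cylinders.
\item Interior H\"older estimates hold, with constants depending only on bounds for $u$ and for the weight. The solution is classical where it is positive. It is a locally uniform limit of positive classical solutions, which are radial if $u$ is.
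\item Since $u$ is a supersolution to the porous medium equation, its positivity set does not shrink. The radius $\rho(t)$ is continuous.
\item If a smooth function $\psi$ satisfies $\psi_t\geq\cA[\psi]$ where $\psi>0$, then $\psi_+$ is the pressure of a weak supersolution. The same holds for subsolutions.
\end{itemize}

We also need a bound on the motion of the interface. Suppose that, for $0\leq t\leq L$, we have $\rho(t)\leq r_1$ and $v\leq d$ on $\{|x|=r_0\}$, where $r_0\geq\rho(0)$. Comparison in $\{r_0<|x|<r_1\}$ with the supersolution
$$
\sqrt d\,e^{\mu t}\left(r_0+\sqrt d\,(1+e^{\mu L}t)-|x|\right)_+,\qquad \mu=nr_1^\sigma,
$$
gives
\begin{equation}\label{front}
\rho(L)\leq r_0+C(L,r_1)\sqrt d.
\end{equation}

The next result is the analogue for $p=1$ of the rates in \cite{FIS}. It does not require radial symmetry.

\begin{proposition}[Blow up rates]\label{prop.rates}
For any nontrivial, continuous and compactly supported $u_0\geq0$ we have $T<\infty$ and, for $t$ close to $T$,
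$$
C^{-1}\leq(T-t)^\alpha\|u(t)\|_\infty\leq C,\qquad \rho(t)\leq C(T-t)^{-\beta}.
$$
\end{proposition}

\begin{proof}
\textbf{Step 1. Blow up.} Let $\psi=3\beta(L^2-z^2)$ with $z=\xi-2L$. For $|z|<L$ we have $|\Delta\psi|\leq6\beta N$ and
$$
\cA[\psi]-\cB[\psi]=n\psi(\Delta\psi+\xi^\sigma-\alpha)+6\beta^2z(5z-2L).
$$
The last term is $O(L^2)$, and it is negative only where $\psi\geq2\beta L^2$. So for $L$ large, $(T'-t)^{-n\alpha}\psi_+(|x|(T'-t)^\beta)$ is a subsolution that blows up at $T'$. Its initial size and support shrink to zero as $T'\to\infty$.

Suppose that $v(t_1)\geq\delta$ on a ball of radius $\delta$ centered in $\overline{B}_1$. Comparison with a Barenblatt solution bounds $v$ from below on $B_1$ at a later time, and both the bound and the delay depend only on $\delta$. Comparison with the subsolution then gives
\begin{equation}\label{bump}
T\leq t_1+C(\delta).
\end{equation}
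By scaling, $T<\infty$ for every $u_0$.

\step{Step 2. The natural scale.} Let $\Lambda(t)=\max\{\rho(t),\sup_{t'\leq t}\|v(t')\|_\infty^{1/(\sigma+2)}\}$. Given $t_0<T$, we apply \eqref{scal} with $\lambda=\Lambda(t_0)$ and keep the notation $u,v,\rho$. On $[-t_*,0]$, where $t_*=t_0\Lambda(t_0)^\sigma$, we now have $v\leq1$ and $\rho\leq1$.

The function $e^{\mu t}(2+36t-|x|^2)_+$, with $\mu=3^{\sigma/2}n$, is a supersolution for $0\le t\leq\min\{1/36,1/\mu\}$. Hence $(T-t_0)\Lambda(t_0)^\sigma\geq c>0$. As $t_0\to T$ we thus have $t_*\to\infty$, and the rescaled $v$ and $\rho$ tend to zero uniformly on $[-t_*,-t_*+2]$.

\step{Step 3. The rescaled solution is not small.} Let $\e$ be the maximum of $v$ over $\real^N\times[-t_*,0]$. If $\e<1$, then $\rho(0)=1$. The function $\chi=(|x|-1/4)_+^3$ is convex, so $\frac{d}{dt}\int u\chi\geq4^{-\sigma}\int u\chi$. Therefore
$$
\int u(t)\chi\,dx\leq C\e^{1/n}e^{4^{-\sigma}t},\qquad t\leq0.
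$$
Interpolating with the uniform H\"older bound, we find $\theta>0$ such that $v\leq C\e^{2\theta}e^{2\theta t}$ for $|x|\geq1/2$ and $-t_*+1\leq t\leq0$. We apply \eqref{front} on the intervals $[-j,-j+1]$, $1\leq j\leq t_*-1$, with $r_0=\max\{\rho(-j),1/2\}$. Adding the results gives $1=\rho(0)\leq1/2+C\e^\theta$. Thus $\e\geq\e_0>0$, uniformly for $t_0$ close to $T$.

The maximum $\e$ is then attained after time $-t_*+2$. By the H\"older bound, \eqref{bump} applies with a fixed $\delta$, and so $(T-t_0)\Lambda(t_0)^\sigma\leq C$. This proves the upper bounds. Since mass does not decrease and $\rho(0)\leq1$, the rescaled solution also satisfies $\|v(0)\|_\infty\geq c$. With Step 2, this proves the lower bound.
\end{proof}

Let now $u$ be radial, and set $w(\xi,\tau)=(T-t)^{n\alpha}v(x,t)$ with $\tau=-\ln(T-t)$. Then
\begin{equation}\label{eq.w}
w_\tau=\cA[w]-\cB[w].
\end{equation}
For $\tau\geq\tau_0$, the function $w$ is bounded and uniformly H\"older continuous, its support is uniformly bounded, and $\|w(\tau)\|_\infty\geq c>0$.

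Moreover, $w_\xi$ is uniformly bounded on $\{\xi\geq\xi_1\}$ for each $\xi_1>0$. This is Aronson's Bernstein estimate \cite{Ar}, which tolerates our lower order terms as follows. By \eqref{scal}, it suffices to consider a positive radial solution $v\leq C_0$ in a fixed cylinder away from $r=0$. Write $v=\varphi(z)=C_0z(4-z)/3$ with $0<z\leq1$. Then $q=z_r$ solves
$$
q_t=n\varphi q_{rr}+O(1+|q|)q_r+\Theta'(z)q^3+O(1+q^2),\qquad \Theta=\varphi'+n\varphi\varphi''/\varphi',
$$
and $\Theta'\leq\varphi''<0$. If $\chi$ is a cut-off function, at a maximum of $\chi|q|$ we get $|q|^3\leq C(q^2/\chi+|q|/\chi^2+1)$. Hence $\chi|q|\leq C$.

We shall compare $w$ with stationary solutions, following the intersection method of Matano and Galaktionov \cite{Ma,Ga}. We use Angenent's theorem \cite{An} in the following form. Let $\zeta$ solve a linear uniformly parabolic equation with smooth coefficients on a compact interval, and never vanish at its ends. Then, after the initial time, the number of zeros of $\zeta$ is finite and nonincreasing, and it drops whenever $\zeta$ has a multiple zero.

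\begin{lemma}\label{lem.tang}
Fix $\xi_0>0$. Let $\psi$ be the stationary solution to \eqref{eq.w} with given data $(\psi,\psi')(\xi_0)\in(0,\infty)\times\real$, and let $(\xi_-,\xi_+)\subset(0,\infty)$ be its maximal interval of positivity. For almost all data the following holds: in any compact subinterval of $(\xi_-,\xi_+)$, the function $w(\cdot,\tau)-\psi$ has no multiple zeros for $\tau$ large.
\end{lemma}

\begin{proof}
Call a compact interval $I\subset(\xi_-,\xi_+)$ a \emph{collar} if, on $I\times[\tau_0,\infty)$, either (i) $w\neq\psi$ everywhere, or (ii) $(w-\psi)_\xi$ has a fixed strict sign wherever $w\geq\psi/2$.

\step{Step 1. For almost all data there are collars arbitrarily close to both ends.} Let $F,J$ correspond to $\psi$. The system \eqref{FJ} is sublinear, so at a finite positive end $F\to0$ and $J$ has a finite limit. If this limit is not zero, then $|\psi'|\to\infty$, and (ii) follows from the gradient bound. At $\xi_->0$ the limit cannot be zero, by the first argument in the proof of Lemma \ref{lem.shape}. If $\xi_+=\infty$, then (i) holds far out.

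Suppose that $J\to0$ at $\xi_+<\infty$. Near $\xi_+$ all critical points of $F$ are nondegenerate and of the same type, so $F$ is eventually monotone. As in Lemma \ref{lem.shape}, $(X,Y,Z)\to(0,-\beta,\xi_+^\sigma)$. After multiplication by $X$, the field \eqref{syst} becomes polynomial, and each point $(0,-\beta,z)$ is an equilibrium with the eigenvalue $\beta>0$. Orbits that remain near such a point lie on its local center-stable manifold, a $C^1$ surface \cite[Theorem III.7]{Sh}. By a countable covering, the orbits converging to this line form an invariant null set. The flow is transversal to the plane $\{Z=\xi_0^\sigma\}$, so the corresponding data form a null set too.

It remains to consider $\xi_-=0$, where $J$ is monotone. We discard two classes of solutions: those with $J(0+)=0$ and those with $F(0+)=0$. If two solutions satisfy $F_1>F_2$ and $J_1<J_2$ at $\xi_1=\min\{\xi_0,\gamma^{1/\sigma}\}$, then by \eqref{FJ} both gaps widen as $\xi$ decreases. So the two solutions are not in the same class. The values $(F,J)(\xi_1)$ of each class therefore lie on a monotone curve, which is a null set.

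For the remaining solutions with $N\geq2$, the case $J(0+)>0$ is impossible, since $\xi^{1-N}$ is not integrable and $F$ would become negative. So $J(0+)<0$ and $F\to\infty$, which gives (i). For $N=1$, $\psi$ is $C^1$ up to the origin, with $\psi(0)>0$ and $\psi'(0)\neq0$. Where $\xi$ is small and $w\geq\psi/2$, the H\"older and Schauder estimates and the evenness of $w$ give $|w_\xi|\leq C\xi$. This yields (ii).

\step{Step 2. Counting zeros.} Take a compact interval that begins and ends with a collar and contains the given subinterval between them. On it, set
$$
\zeta=\chi(w-\psi)+\vartheta(\xi).
$$
Here $\chi$ is smooth and nondecreasing, $\chi(z)=z$ near zero, and $\chi'(z)=0$ for $|z|\geq\frac12\min\psi$. The smooth function $\vartheta$ vanishes outside the collars of type (ii). In such a collar, $\vartheta'$ has the strict sign in (ii) wherever $\vartheta\neq0$, and $|\vartheta|>\sup|\chi|$ at the outer end.

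Then $\zeta$ is smooth, does not vanish at the ends, and has only simple zeros in the collars of type (ii). Near a multiple zero $\zeta=w-\psi$, so $\zeta_\tau-n\psi\zeta_{\xi\xi}$ is a linear combination of $\zeta$ and $\zeta_\xi$ with smooth coefficients. Near any other point the same is trivially true, because $\zeta^2+\zeta_\xi^2>0$. A partition of unity gives a linear parabolic equation for $\zeta$ on the whole interval. By Angenent's theorem, multiple zeros occur at only finitely many times $\tau\geq\tau_0+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.conv}: convergence]
Let $\tau_k\to\infty$. Along a subsequence, $w_k=w(\cdot,\tau_k+\cdot)$ converges to a nontrivial solution $w_\infty$ to \eqref{eq.w}. The convergence is locally uniform, and it is smooth on the set $\{w_\infty>0,\ \xi>0\}$. Suppose that $\partial_\tau w_\infty\neq0$ at a point $(\xi_0,\bar\tau)$ of this set.

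For $(\xi,\tau)$ nearby, let $\Xi(\xi,\tau)$ be the data at $\xi_0$ of the stationary solution tangent to $w_\infty(\cdot,\tau)$ at $\xi$. Define $\Xi_k$ in the same way from $w_k$. At $(\xi_0,\bar\tau)$,
$$
\partial_\xi\Xi=\left(0,\frac{\partial_\tau w_\infty}{nw_\infty}\right),\qquad \partial_\tau\Xi=(\partial_\tau w_\infty,\ \partial_{\xi\tau}w_\infty),
$$
so $\Xi$ is a local diffeomorphism. Since $\Xi_k\to\Xi$ in $C^1$, the images under $\Xi_k$ of a small neighborhood contain a common open set for all large $k$. Every stationary solution with data in this set is tangent to $w$ near $\xi_0$ at arbitrarily large times. This contradicts Lemma \ref{lem.tang}.

Hence $w_\infty$ does not depend on $\tau$. The corresponding density $f_\infty$ is a continuous, compactly supported weak solution to
$$
\operatorname{div}(\nabla f_\infty^m+\beta yf_\infty)=(\gamma-|y|^\sigma)f_\infty\qquad\text{in }\real^N.
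$$
It thus satisfies \eqref{FJ} with $J(0)=0$, and is a good profile with interface. By uniqueness, $w(\cdot,\tau)\to\phi$ uniformly.

This gives $\liminf(T-t)^\beta\rho(t)\geq\eta$. For the upper limit, rescale by \eqref{scal} so that $T-t=1$. By Proposition \ref{prop.rates}, $\rho(t-L)\leq\eta$ for a fixed large $L$. On $\{|x|=\eta\}\times[t-L,t]$ we have $v=o(1)$, so \eqref{front} gives $\rho(t)\leq\eta+o(1)$.
\end{proof}

\section{Blow up sets}\label{sec.sets}

We now complete the proof of Theorem \ref{th.conv}. If $\sigma<\sigma_*$, then $(T-t)^\alpha u(x,t)\to f(0)>0$ for every $x$, and blow up is global. Uniform convergence alone does not decide the other two cases.

\begin{proposition}\label{prop.large}
If $\sigma>\sigma_*$, then $v(x,t)\leq C(1+|x|)^{\sigma+2}$ on $\real^N\times[0,T)$.
\end{proposition}

\begin{proof}
By Theorem \ref{th.uniq}, $\phi\leq\frac12C_0\xi^{\sigma+2}$ for some $C_0$. Given $\xi_1>0$, let $r(t)=\xi_1(T-t)^{-\beta}$. By convergence, there is $t_1$ such that $v\leq C_0r(t)^{\sigma+2}$ in $Q=\{|x|\leq r(t),\ t_1\leq t<T\}$. Set
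$$
\varrho=(|x|^2+r(t_1)^2)^{1/2},\qquad \overline v=C_0\varrho^{\sigma+2}\left(3-L(T-t)\varrho^\sigma\right).
$$
If $L(2\xi_1)^\sigma\leq1$, then $L(T-t)\varrho^\sigma\leq1$ in $Q$. Hence $\overline v>v$ on the parabolic boundary of $Q$, and $\cA[\overline v]\leq C_1\varrho^{2\sigma+2}$ in $Q$, with $C_1$ independent of $L$, $\xi_1$ and $t_1$. Since $\overline v_t=C_0L\varrho^{2\sigma+2}$, we choose first $L>C_1/C_0$ and then $\xi_1$. Now $\overline v$ is a positive strict supersolution, and $v$ cannot touch it in $Q$. For $|x|\geq r(t)$ we have $v\leq C(T-t)^{-n\alpha}\leq C|x|^{\sigma+2}$.
\end{proof}

\begin{proposition}\label{prop.crit}
If $\sigma=\sigma_*$, then $\liminf_{t\to T}(T-t)v(x,t)\geq|x|^2/\sigma_*^2$ for every $x$. In particular, the blow up set is $\real^N$.
\end{proposition}

\begin{proof}
Let $a_*=\sigma^{-2}=B\eta^\sigma$. Let $\eta(\tau)$ be the radius of the support of $w(\tau)$, so that $\eta(\tau)\to\eta$.

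\step{Step 1. A family of barriers.} Let $\ell(\tau)=\ell_0e^{-\beta(\tau-\tau_1)}$, which corresponds to a fixed radius $r_0$ in the original variables. Put $\psi_a=a(\xi^2-\ell^2)-B\xi^{\sigma+2}$. For $a=a(\tau)$, the identity $\sigma^2=2nN+4$ gives
$$
\partial_\tau\psi_a-\cA[\psi_a]+\cB[\psi_a]=(\xi^2-\ell^2)\left(a'-\Gamma(a,\xi,\tau)\right),
$$
where
$$
\Gamma(a,\xi,\tau)=\sigma^2a^2-a+a\ell^2\,\frac{4a-B(\sigma+2)^2\xi^\sigma}{\xi^2-\ell^2}.
$$
Since $\sigma>2$, the quotient $(\xi^\sigma-\ell^\sigma)/(\xi^2-\ell^2)$ is increasing. So, for $\ell_0$ small, $\Gamma$ is decreasing in $\xi>\ell$ whenever $a\geq a_*/4$. The function $a_0=a_*\eta^2/(\eta^2-\ell^2)$ satisfies, again for $\ell_0$ small,
\begin{equation}\label{a0}
a_0'-\Gamma(a_0,\eta,\tau)=\frac{a_0\ell^2}{\eta^2-\ell^2}\left(2\beta-4(a_0-a_*)\right)>0.
\end{equation}
We fix such an $\ell_0$ and define
$$
A(\xi,\tau)=\frac{w+B\xi^{\sigma+2}}{\xi^2-\ell^2},\qquad \ell(\tau)<\xi\leq\eta(\tau),
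$$
so that $w=\psi_A$.

Let $\hat a=a_0+\delta(1-2(\tau-\tau_1))$ on $[\tau_1,\tau_1+1]$, and $\hat a=0$ afterwards. As $\tau_1\to\infty$, the numerator of $A$ tends to $a_*\xi^2$ uniformly, and in $C^1$ on compact subsets of $(0,\eta)$. Choosing first $\delta$ small and then $\tau_1$ large, we obtain:
\begin{enumerate}
\item[(a)] at $\tau=\tau_1$, $A_\xi<0$ wherever $A\geq\hat a$;
\item[(b)] on $[\tau_1,\tau_1+1]$ we have $A\geq a_*/2$, and $\hat a'>\Gamma(A,\xi,\tau)$ wherever $A\leq\hat a+\delta$;
\item[(c)] $A>\hat a$ at $\tau=\tau_1+1$;
\item[(d)] $B\eta(\tau)^\sigma\geq a_*/2$ for $\tau\geq\tau_1$, and $r_0>\rho(0)$.
\end{enumerate}
Item (b) follows from \eqref{a0}, since at the points concerned $(A,\xi)$ is within $O(\delta)$ of $(a_0,\eta)$.

We also have $w>0$ for $\ell\leq\xi<\eta(\tau)$. Indeed, if $v(t)$ vanishes at a radius $r\geq\rho(0)$, then $v$ vanishes there at all earlier times, and by comparison it vanishes for $|x|\geq r$.

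\step{Step 2. The continuous function $\hat A=\max\{A,\hat a\}$ is nonincreasing in $\xi$.} This holds at $\tau_1$ by (a). Fix $\tau_2>\tau_1$. On $[\tau_1,\tau_2]$ we have $A_\xi<0$ in a fixed neighborhood of $\xi=\ell$. Outside this neighborhood $A$ is bounded, and $|\partial_a\Gamma|<L$ on its range for some $L$.

Let $\e>0$ satisfy $\e e^{L\tau_2}\leq\min\{\delta,a_*/4\}$. Suppose that there is a first time $\bar\tau\leq\tau_2$ at which
$$
\hat A(\xi_2,\bar\tau)=\hat A(\xi_1,\bar\tau)+\e e^{L\bar\tau}\quad\text{for some }\xi_1<\xi_2.
$$
Then $\hat A(\xi_2,\bar\tau)=A(\xi_2,\bar\tau)$. By (b), (d) and $A(\eta(\tau),\tau)\geq B\eta(\tau)^\sigma$, we have $A\geq a_*/4$ up to time $\bar\tau$.

We may take $\xi_1$ to be a minimum point of $A(\cdot,\bar\tau)$ on $(\ell,\xi_2]$. It is an interior point where $w>0$, so \eqref{eq.w} gives $A_\tau\geq\Gamma(A,\xi_1,\bar\tau)\geq\Gamma(A,\xi_2,\bar\tau)$, with $A$ and $A_\tau$ evaluated at $(\xi_1,\bar\tau)$. Consider $\bar a(\tau)=\hat A(\xi_1,\tau)+\e e^{L\tau}$. Its left derivative at $\bar\tau$ is larger than $\Gamma(\bar a(\bar\tau),\xi_2,\bar\tau)$. This follows from the choice of $L$ when the maximum defining $\hat A$ is attained by $A$, and from (b) when it is attained by $\hat a$.

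Let $\tilde a$ be the affine function with $\tilde a(\bar\tau)=\bar a(\bar\tau)$ and with slope strictly between these two numbers. Near $(\xi_2,\bar\tau)$ and for $\tau<\bar\tau$, we have $w\leq(\psi_{\bar a})_+$ and $\bar a<\tilde a$. Hence, for $0<\e_2\ll\e_1\ll1$,
$$
\left(\psi_{\tilde a}+\e_1(\xi-\xi_2)^2-\e_2\right)_+
$$
is a supersolution in a small backward cylinder at $(\xi_2,\bar\tau)$, and it dominates $w$ on the parabolic boundary. It therefore dominates $w$ at time $\bar\tau$. If $w(\xi_2,\bar\tau)>0$, this is false at $\xi_2$. If $\xi_2=\eta(\bar\tau)$, it forces $w(\cdot,\bar\tau)$ to vanish near $\xi_2$, which is also false. Letting $\e\to0$ proves the claim.

For $\tau>\tau_1+1$ we deduce that $A\geq B\eta(\tau)^\sigma$, and the right-hand side tends to $a_*$. In the original variables,
\begin{equation}\label{low}
\liminf_{t\to T}\,(T-t)v(x,t)\geq a_*(|x|^2-r_0^2),\qquad x\in\real^N.
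\end{equation}

\step{Step 3. Reduction of $r_0$.} Note that $a_*<1/4$. Take $L>2r_0$ and set
$$
\frac1\theta=1+\frac{2a_*r_0^2}{L^2},\qquad q_\infty=(1-a_*)r_0^2,\qquad \mu(t)=\frac{\theta a_*}{T-t}.
$$
Let $q$ solve $q'=-4\mu(q-q_\infty)$ with $q(t_2)=L^2$, so that $q\downarrow q_\infty$ as $t\to T$. In $B_L$, the function $\underline v=\mu(|x|^2-q)$ satisfies
$$
\underline v_t-n\underline v\Delta\underline v-|\nabla\underline v|^2=\mu^2\left[\frac{2r_0^2}{L^2}(|x|^2-q)-4q_\infty\right]<0,\qquad \underline v(t_2)\leq0.
$$
Since $\theta(L^2-q_\infty)<L^2-r_0^2$, \eqref{low} gives $\underline v\leq v$ on $\partial B_L\times[t_2,T)$ for $t_2$ close to $T$. Thus $v\geq\underline v$ in $B_L$. Letting $L\to\infty$, we obtain \eqref{low} with $(1-a_*)r_0^2$ in place of $r_0^2$. Iterating, we may take $r_0=0$.
\end{proof}

\section{Multiple profiles for $p$ close to $m$}\label{sec.mult}

The idea is to perturb the oscillating profiles found for $p=m$ in \cite{IS20}. We construct them again, in a way that is stable under changes of $p$.

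\begin{proof}[Proof of Theorem \ref{th.mult}]
Let $F=f^m$ be the solution to \eqref{ODEp} with $F(0)=a$ and $F'(0)=0$, taken up to its first zero. For $(p,\sigma)=(m,0)$ the equation is $F''+V'(F)=0$, where
$$
V(F)=\frac{F^2}{2}-\frac{m}{n(m+1)}F^{1+1/m}.
$$
The function $V$ has a unique minimum point $F_c>0$ and a unique positive zero $a_0$. Fix $0<d<\min\{1,F_c\}$ such that $2F^{p/m}\leq F^{1/m}/(2n)$ for $F\leq d$ and $p\geq(m+1)/2$. Fix also $F_c<a_-<a_0<a_+$ with $|V(a_\pm)|<|V(d)|/4$.

\step{Step 1. Descents.} A \emph{descent} begins when $F$ crosses the level $d$ downwards, and it lasts while $F>0$ and $F'<0$. As long as $\xi^\sigma\leq2$, we have $F''\geq F^{1/m}/(2n)$ during a descent, because $\alpha_p\geq1/n$ and $\beta_p\geq0$. Hence $(F')^2\geq c(F-\inf F)^{1+1/m}$, the infimum being taken over the descent. So descents have uniformly bounded length. Each of them ends in one of three ways:
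$$
\text{(B) } F>0,\ F'=0;\qquad \text{(Z) } F=0,\ F'<0;\qquad \text{(I) } F=F'=0.
$$
Outcome (I) gives a good profile with interface. Outcome (B) is stable under small changes of $(a,p,\sigma)$, since $F''>0$ at the endpoint. So is (Z): the flux $J=F'+\beta_p\xi f$ has bounded derivative and $F'\leq J$, so a solution with $F$ very small and $J\leq-c$ reaches zero with $J<0$.

\step{Step 2. The case $p=m$.} The energy $\mathcal E_0=(F')^2/2+V(F)$ satisfies $\mathcal E_0'=(1-\xi^\sigma)FF'$. Given $L$, for $\sigma$ small and $a\in[a_-,a_+]$ we thus have $\xi^\sigma\leq2$ and $|\mathcal E_0|\leq|V(d)|/2$ on $[0,L]$. The level $d$ is then crossed with $(F')^2\geq|V(d)|$.

By continuous dependence on $\sigma$, the intervals on which $F\geq d$ have length bounded independently of $L$. The same holds for the ascents from (B) to the level $d$, by the estimate in Step 1. We fix $L$ large in terms of $k$, and then $\sigma>0$ small. The first $k$ descents then take place inside $[0,L)$, unless $F$ has vanished earlier. By continuity from $\sigma=0$, they are all of type (B) for $a=a_-$, while the first one is of type (Z) for $a=a_+$.

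We claim that there are $b_1>\dots>b_k>a_-$ with the following property. For all $a\in[a_-,b_j]$ the first $j-1$ descents are of type (B), and for $a=b_j$ the $j$-th descent is of type (Z).

Take $b_1=a_+$. Given $b_j$ with $j<k$, let $a_j$ be the least $a\in[a_-,b_j]$ whose $j$-th descent is not of type (B). By stability it is of type (I), so the $j$-th minimum of $F$ tends to zero as $a\uparrow a_j$. Consider
$$
\mathcal E=\mathcal E_0+\tfrac12(\xi^\sigma-1)F^2,\qquad \mathcal E'=\tfrac12\sigma\xi^{\sigma-1}F^2.
$$
At that minimum $\mathcal E\to0$ as $a\uparrow a_j$. On the following interval where $F\geq d$, $\mathcal E$ gains an amount bounded away from zero. So, for $a<a_j$ close to $a_j$, we have $\mathcal E>0$ during the next descent. By the choice of $d$, outcomes (B) and (I) require $\mathcal E\leq0$. This descent is therefore of type (Z), and we take such an $a$ as $b_{j+1}$.

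\step{Step 3. Perturbation.} Keep $\sigma$ fixed. By stability and compactness, the claim remains true, with the same $b_j$, for all $p<m$ close to $m$. The first $k$ descents for $a=a_-$ also remain of type (B). Since $[a_-,b_j]$ is connected, it contains some $a$ whose $j$-th descent is of type (I). The profiles obtained for $j=1,\dots,k$ have different numbers of descents, so they are distinct.
\end{proof}

\section*{Extensions and open problems}

\noindent\textbf{1. Non-radial solutions.} Proposition \ref{prop.rates} holds without symmetry, but the zero counting in Section \ref{sec.conv} does not. We do not know the asymptotic profiles of non-radial solutions, nor whether $\sigma_*$ still decides their blow up sets.

\medskip

\noindent\textbf{2. The range $1<p<m$.} Theorem \ref{th.mult} leaves open for which $(p,\sigma,N)$ the profile is unique. It also does not decide whether, for $p>1$, the behavior $f\sim C\xi^{2/(m-1)}$ occurs for a single value of $\sigma$, as conjectured in \cite{ILS}.

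\begin{thebibliography}{99}

\bibitem{An} S. Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. 390 (1988), 79--96.

\bibitem{Ar} D. G. Aronson, \emph{Regularity properties of flows through porous media}, SIAM J. Appl. Math. 17 (1969), 461--467.

\bibitem{DB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{FIS} R. Ferreira, R. G. Iagar and A. S\'anchez, \emph{Blow-up rates and sets for a quasilinear diffusion equation with weighted source}, arXiv:2604.05101.

\bibitem{Ga} V. A. Galaktionov, \emph{Geometric Sturmian Theory of Nonlinear Parabolic Equations and Applications}, Chapman \& Hall/CRC, 2004.

\bibitem{ILS} R. G. Iagar, M. Latorre and A. S\'anchez, \emph{Blow-up patterns for a reaction-diffusion equation with weighted reaction in general dimension}, arXiv:2205.09407.

\bibitem{IS19} R. G. Iagar and A. S\'anchez, \emph{Blow up profiles for a quasilinear reaction-diffusion equation with weighted reaction with linear growth}, arXiv:1809.00552.

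\bibitem{IS21} R. G. Iagar and A. S\'anchez, \emph{Blow up profiles for a quasilinear reaction-diffusion equation with weighted reaction}, arXiv:1811.10330.

\bibitem{IS20} R. G. Iagar and A. S\'anchez, \emph{Blow up profiles for a reaction-diffusion equation with critical weighted reaction}, arXiv:1906.00720.

\bibitem{Ma} H. Matano, \emph{Convergence of solutions of one-dimensional semilinear parabolic equations}, J. Math. Kyoto Univ. 18 (1978), 221--227.

\bibitem{S4} A. A. Samarskii, V. A. Galaktionov, S. P. Kurdyumov and A. P. Mikhailov, \emph{Blow-up in Quasilinear Parabolic Equations}, de Gruyter, 1995.

\bibitem{Sh} M. Shub, \emph{Global Stability of Dynamical Systems}, Springer, 1987.

\bibitem{Va} J. L. V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
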